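\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,mathtools,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}}
\newcommand{\n}{\nabla}
\newcommand{\pt}{\partial_t}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbf L}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathbb D^\varepsilon}
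\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\langle t\rangle}

\begin{document}

\title{The Sharp Hydrodynamic Limit for the Vlasov--Fokker--Planck/Navier--Stokes System in the Fine Particle Regime: Ill-Prepared Data and All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pointwise rate at which the three-dimensional Vlasov--Fokker--Planck/Navier--Stokes system converges, in the fine particle regime, to the inhomogeneous incompressible Navier--Stokes system. The rate $\se$ was known on bounded time intervals, for well-prepared data without vacuum. We prove the optimal rate $\e$, after an explicit initial layer, for data that may be large, ill-prepared and contain vacuum. If the limiting solution is global, then so is the kinetic--fluid solution for all small $\e$, and the velocity converges at rate $\e$ uniformly in time. For every nonconstant initial density, the total error at large times is comparable to $\min\{\e t,1\}$. Adding a diffusion of size $\e$ to the limiting density gives an approximation valid for all times. The proof uses a Macro--Micro decomposition centered at an exponential time average of the fluid velocity.
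\end{abstract}

\noindent\textbf{Keywords:} Hydrodynamic limit, Vlasov--Fokker--Planck/Navier--Stokes system, Fine particle, Initial layer, Optimal rate.

\medskip
\noindent\textbf{AMS Subject Classification (2020):} 35Q84, 35Q30, 35B25, 35B40

\tableofcontents

\section{Introduction}

\subsection{The model}

We consider a cloud of Brownian particles carried by a viscous incompressible fluid. The particles have distribution $f^\e(t,x,v)\geq0$, with $x,v\in\R^3$, and the fluid has velocity $u^\e(t,x)$ and pressure $P^\e(t,x)$. The two phases exchange momentum through the Stokes drag. In the fine particle scaling of \cite{GJV2}, they obey the Vlasov--Fokker--Planck/incompressible Navier--Stokes (VFP-INS) system
\begin{equation}\label{f}
\left\{
\begin{aligned}
&\pt f^\e+v\cdot\n_xf^\e=\frac1\e\dv_v\big[\n_vf^\e+(v-u^\e)f^\e\big],\\
&\pt u^\e+u^\e\cdot\n u^\e+\n P^\e=\Delta u^\e+\frac1\e\int(v-u^\e)f^\e\dd v,\qquad \dv u^\e=0,\\
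&(f^\e,u^\e)|_{t=0}=(f^{\e,in},u^{\e,in}).
\end{aligned}\right.
\end{equation}
Write $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M_u=M(v-u)$. The state at spatial infinity is $(\rho_\infty M,0)$, where $\rho_\infty\geq0$ is a constant.

As $\e\to0$, one expects $(f^\e,u^\e)\to(\rho_0M_{u_0},u_0)$, where the particle density $\rho_0$ and the velocity $u_0$ solve the inhomogeneous incompressible Navier--Stokes (IINS) system
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&\pt\rho_0+u_0\cdot\n\rho_0=0,\\
&(1+\rho_0)(\pt u_0+u_0\cdot\n u_0)+\n P_0=\Delta u_0,\qquad\dv u_0=0.
\end{aligned}\right.
\end{equation}
Our aim is to find the size, in both $\e$ and $t$, of the pointwise error
\[
\DD(t):=\|(f^\e-\rho_0M_{u_0})(t)\|_{L^\infty_{x,v}}+\|(u^\e-u_0)(t)\|_{L^\infty_x},
\]
without assuming that the data are close to a local equilibrium.

\subsection{Previous results and main challenges}

\textit{Previous results on well-posedness.}
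For fixed $\e$, global weak solutions were constructed by Chae--Kang--Lee \cite{CKL}, and global classical solutions near equilibrium by Goudon--He--Moussa--Zhang \cite{GHMZ}. For \eqref{limit}, we refer to Danchin \cite{Dan} for the local theory, to Paicu--Zhang--Zhang \cite{PZZ} for global solutions with small velocity and large density variation, and to Abidi--Gui--Zhang \cite{AGZ} for the decay and stability of large global solutions.

\smallskip
\textit{Previous results on hydrodynamic limits.}
Goudon--Jabin--Vasseur treated the light particle regime in \cite{GJV1} and the fine particle regime in \cite{GJV2}, the latter by relative entropy. Related limits were obtained by Mellet--Vasseur \cite{MV} and Su--Yao \cite{SY}. In the absence of Brownian motion, Han-Kwan--Michel \cite{HM} studied high friction limits of the Vlasov--Navier--Stokes system. Li--Shou--Zhang \cite{LSZ} proved a global limit with rate $\se$ for a pressureless two-phase model with small ill-prepared data. For light particles, rates are due to Fang--Qi--Wen \cite{FQW} and Choi--Jung \cite{CJ}, and Li--Wen \cite{LW} obtained a global two-dimensional result with large data, vacuum and an ill-prepared microscopic part. In that regime the limiting density diffuses and does not act on the fluid.

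The closest result to ours is that of Fang--Li--Qi--Wen \cite{FLQW}. They take $\rho_\infty=1$, an $H^6$ solution of \eqref{limit} with $\rho_0\geq1$, and well-prepared data: a high-order energy $\mathbb E(0)$, measuring the distance to $(\rho_0M_{u_0},u_0)$, is $O(\e^\gamma)$ with $0<\gamma\leq1$. They prove
\begin{equation}\label{old}
\sup_{[0,T]}\DD\leq C(T)(\e^\gamma+\e)^{1/2}\qquad\text{for }\e\leq\e_0(T).
\end{equation}
We replace $\se$ by the optimal rate $\e$, remove the preparation and the lower bound on the density, and allow $T=\infty$.

\smallskip
\textit{Mathematical challenges.}
\begin{itemize}
\item \textbf{Ill-prepared data.} A decomposition around $M_{u^\e}$ brings $\pt u^\e$ into the kinetic equation. This term costs two derivatives and has size $1/\e$ in the initial layer.

\textbf{Idea I.} We center the velocities at the solution $U$ of $\e\pt U+U=u^\e$, an Eulerian analogue of the formula for particle velocities used in \cite{HM}. Then $\pt U$ cancels exactly against the drag, and the initial layer becomes linear and explicit. The fluid equation turns into a damped wave equation for $U$. A structure of this Kelvin--Voigt type was first observed in \cite{FLQW}, for the velocity error. The rate $\e$ comes from a truncated Hilbert expansion with a layer term, in the tradition of \cite{Caf,Lac}.

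\item \textbf{Large times.} The limiting density is transported, whereas the true density diffuses slowly. Their difference grows like $\e t$ and acts back on the fluid.

\textbf{Idea II.} We put the diffusion into the approximation. The correction is $O(\e t)$ in $\dot H^{-1}$, and this growth is compensated by the bound $t\n\pt u_0\in L^2_{t,x}$. Derivatives of the density are controlled by the decay of $U$ until time $1/\e$, and by the weak diffusion afterwards.

\item \textbf{Pointwise bounds.} Energy estimates for velocity derivatives cost spatial derivatives.

\textbf{Idea III.} We work with two spatial derivatives only, and recover the $L^\infty$ bound from the smoothing of the Kolmogorov kernel over times of order $\e$.
\end{itemize}

\subsection{Notation and organization}

\begin{itemize}
\item $A\ls B$ means $A\leq CB$. Constants may depend on the reference data and on the limiting solution, but not on $\e$, $t$, or the quantities $\delta$ and $T_1$ introduced below.
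\item $\|\cdot\|$ and $\|\cdot\|_k$ are the norms of $L^2_x$ and $H^k_x$. We write $L^p_tE=L^p(0,t;E)$, $\wt=1+t$ and $W=\dot H^{-1}\cap\dot H^1\subset H^1$. The Leray projector is $\PP$, and $Q(g)=g\cdot\n g$. We set
\begin{equation}\label{lambda}
\lambda(g):=\|\n g\|_{L^\infty}+\|\n^2g\|_{L^3}\ls\|\n^2g\|^{\frac12}\|\n^2g\|_{L^6}^{\frac12}\ls\|\n^2g\|^{\frac12}\|\n^3g\|^{\frac12}.
\end{equation}
\item The operator $\LL F=\dv_w(\n_wF+wF)$ is self-adjoint on $\HH^0=L^2(M^{-1}\mathrm dw)$, with eigenfunctions $\partial^\alpha M$ and eigenvalues $-|\alpha|$. The space $\HH^m$, $m\in\mathbb Z$, has norm $\|(1-\LL)^{m/2}F\|_{\HH^0}$. Both $w_i$ and $\partial_{w_i}$ map $\HH^{m+1}$ into $\HH^m$. Also $\HH^0\subset L^1$ and $\HH^2\subset L^\infty$. The norm of $H^k_x\HH^m$ is $|\cdot|_{k,m}$.
\item $\KK g(t)=\e^{-1}\int_0^te^{-(t-s)/\e}g(s)\dd s$ is a contraction on $L^p_tE$. If $\e\pt\Psi+\Psi=\psi$ on $[t_0,t]$, then Young's inequality gives, on that interval,
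\begin{equation}\label{filter}
\begin{gathered}
\|\Psi\|_{L^\infty E}\leq\|\Psi(t_0)\|_E+\|\psi\|_{L^\infty E},\\
\|\Psi\|_{L^2E}+\se\|\Psi\|_{L^\infty E}\ls\se\|\Psi(t_0)\|_E+\|\psi\|_{L^2E}.
\end{gathered}
\end{equation}
\end{itemize}
Section \ref{sec:main} reformulates the system and states the results. The upper bounds are proved in Section \ref{sec:proof} and the lower bounds in Section \ref{sec:sharp}. The appendices contain three auxiliary lemmas and the estimates for the limiting system.

\section{Main results}\label{sec:main}

\subsection{Macro--Micro decomposition}

We drop the superscript $\e$ from the unknowns and define $U$ and $F$ by
\[
\e\pt U+U=u,\qquad U(0)=u^{\e,in},\qquad F(t,x,w)=f(t,x,U(t,x)+w).
\]
For a function $H(w)$, set
\[
\rho[H]=\int H\dd w,\quad b[H]=\int wH\dd w,\quad S[H]=\int(w\otimes w-\mathrm{Id})H\dd w,\quad H^\perp=H-\rho[H]M.
\]
The moments $b[H]$ and $S[H]$ depend only on $H^\perp$. We write $\rho,b,S$ for the moments of $F$.

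The change of variables produces the term $-\pt U\cdot\n_wF$ on both sides of the kinetic equation. The drag force equals $b/\e-\rho\pt U$. Since $\dv U=0$, system \eqref{f} becomes
\begin{equation}\label{F}
\left\{
\begin{aligned}
&\pt F+\TT_UF=\e^{-1}\LL F,\\
&\pt u+\PP(\rho\pt U)-\Delta u=\PP\big(\e^{-1}b-Q(u)\big),\\
&\e\pt U+U=u,
\end{aligned}\right.
\end{equation}
where
\[
\TT_UF=(U+w)\cdot\n_xF-\dv_w(a_UF),\qquad a_U=(U+w)\cdot\n U.
\]
The first two moment equations are
\begin{equation}\label{mom}
\pt\rho+\dv j=0,\qquad\pt b+\e^{-1}b+\n\rho=-N,
\end{equation}
with
\[
j=\rho U+b,\qquad N=\rho Q(U)+\NN[F],\qquad\NN[H]=U\cdot\n b[H]+b[H]\cdot\n U+\dv S[H].
\]
We solve the equation for $b$ and use $\PP\n\rho=0$. This gives
\begin{equation}\label{fluid}
\pt u+\PP(\rho\pt U)-\Delta u=\PP\big(\e^{-1}e^{-t/\e}b(0)-Q(u)-\KK N\big).
\end{equation}

\subsection{Initial layer and limiting profile}

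Fix reference data $(f^{in},u^{in})$, put $F^{in}(x,w)=f^{in}(x,u^{in}(x)+w)$, and assume
\begin{equation}\label{data}
f^{in}\geq0,\qquad F^{in}-\rho_\infty M\in H^4_x\HH^4,\qquad u^{in}\in H^4,\qquad\dv u^{in}=0.
\end{equation}
For example, $f^{in}$ can be any nonnegative element of $\rho_\infty M+C_c^\infty(\R^6)$. Let $\rho^{in}=\rho[F^{in}]$ and $b^{in}=b[F^{in}]$. On divergence-free fields define $Ag=\PP((1+\rho^{in})g)$. By Lemma \ref{lem:coer}, the norm of $e^{-\tau A}$ on $H^4$ is $O(e^{-3\tau/4})$. The initial layer is
\begin{equation}\label{layer}
\begin{gathered}
Z(\tau)=\int_0^\tau e^{-(\tau-s)A}e^{-s}\PP b^{in}\dd s,\qquad U_\ell(\tau)=-\int_\tau^\infty Z(s)\dd s,\\
u_\ell=U_\ell+Z,\qquad F_\ell(\tau)=e^{\tau\LL}(F^{in})^\perp.
\end{gathered}
\end{equation}
It satisfies
\begin{equation}\label{layer2}
\partial_\tau u_\ell+\PP(\rho^{in}Z)=e^{-\tau}\PP b^{in},\qquad\|(Z,U_\ell,u_\ell)\|_4+|F_\ell|_{4,4}\ls e^{-\tau/2}.
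\end{equation}
From now on these four functions are evaluated at $\tau=t/\e$. They vanish when $f^{in}=\rho^{in}M_{u^{in}}$.

Since $U_\ell(0)=-A^{-1}\PP b^{in}$, the matching data for \eqref{limit} are
\begin{equation}\label{limitdata}
\rho_0(0)=\rho^{in},\qquad u_0(0)=u^{in}-U_\ell(0)=A^{-1}\PP\Big(u^{in}+\int vf^{in}\dd v\Big).
\end{equation}
Let $I=[0,T]$ or $I=[0,\infty)$. We call a solution of \eqref{limit} \emph{regular} on $I$ if
\[
(\rho_0-\rho_\infty,u_0)\in C(I;H^4),\quad\pt u_0\in C(I;H^2),\quad\pt^ku_0\in L^2_{loc}(I;H^{5-2k})\quad(k=0,1,2).
\]
Given such a solution, we define the diffused density $r=r^\e$ by
\begin{equation}\label{r}
\pt r+u_0\cdot\n r=\e\Delta r,\qquad r(0)=\rho^{in},
\end{equation}
and we set
\[
U_a=u_0+U_\ell,\qquad f_a(t,x,v)=(rM+F_\ell)\big|_{w=v-U_a},\qquad\omega(t)=\min\{1+t,\e^{-1}\}^{1/2}.
\]

\subsection{Main theorem}

The main case is $(f^{\e,in},u^{\e,in})=(f^{in},u^{in})$. We also allow less regular perturbations. Let $f^{\e,in}\geq0$ and $\dv u^{\e,in}=0$, put $F^{\e,in}(x,w)=f^{\e,in}(x,u^{\e,in}(x)+w)$, and define
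\[
\delta:=\|u^{\e,in}-u^{in}\|_3+|F^{\e,in}-F^{in}|_{2,0}+\|f^{\e,in}-f^{in}\|_{L^\infty}.
\]
A \emph{strong solution} on $I$ is a solution with $F\geq0$ and
\[
u\in C(I;H^2)\cap L^2_{loc}(I;H^3),\qquad F-\rho_\infty M\in C(I;H^2_x\HH^0)\cap L^2_{loc}(I;H^2_x\HH^1).
\]

\begin{theorem}\label{thm1}
Assume \eqref{data}, and let $(\rho_0,u_0)$ be a regular solution of \eqref{limit}, \eqref{limitdata} on $I=[0,T]$ or $I=[0,\infty)$. There are $\eta_0,C>0$ such that, if $\e+\delta\leq\eta_0$, then \eqref{f} has a unique strong solution on $I$, and for all $t\in I$,
\begin{align}
\|u^\e(t)-u_0(t)-u_\ell(t/\e)\|_{H^2}&\leq C(\e+\delta),\label{est:u}\\
\|f^\e(t)-f_a(t)\|_{L^\infty_{x,v}}&\leq C(\e+\delta)\,\omega(t).\label{est:f}
\end{align}
In particular,
\begin{equation}\label{est:D}
\DD(t)\leq C\big(\min\{\e(1+t),1\}+\delta\,\omega(t)+e^{-t/(2\e)}\big).
\end{equation}
The exponential term can be omitted when $f^{in}=\rho^{in}M_{u^{in}}$.
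\end{theorem}

The dependence of \eqref{est:D} on $\e$ and $t$ is optimal.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $\delta=0$.
\begin{enumerate}
\item[(i)] Let $I'\subset I$ be a compact interval of positive length. If $\rho^{in}\not\equiv0$ and $(\rho_0,u_0)\not\equiv(\rho_\infty,0)$ on $I'$, then $\liminf_{\e\to0}\e^{-1}\sup_{I'}\DD>0$.
\item[(ii)] If $I=[0,\infty)$ and $\rho^{in}$ is not constant, there are $c,C,t_0,\e_0>0$ such that
\[
c\min\{\e t,1\}\leq\DD(t)\leq C\min\{\e t,1\}\qquad\text{for all }t\geq t_0,\ \e\leq\e_0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm1} contains \eqref{old}. Indeed, take $f^{in}=\rho_0(0)M_{u_0(0)}$ and $u^{in}=u_0(0)$. The quantity $\mathbb E(0)^{1/2}$ of \cite{FLQW} controls the $H^3$ norms of $b$ and of the density and velocity errors, as well as the $H^2_xH^2_v$ norm of the remaining part of $f/\sqrt{M_u}$. The chain rule and Sobolev embedding give $\delta\ls\mathbb E(0)^{1/2}$. For local Maxwellian data we have $\delta=0$, and the rate improves from $\se$ to $\e$.
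\item Regular solutions exist locally by the classical theory; see \cite{Dan}. They are global, for instance, if $\|u_0(0)\|\|\n u_0(0)\|$ is small in terms of $\|\rho^{in}\|_{L^\infty}$; see \cite{PZZ} and \cite[Appendix B]{FLQW}. Theorem \ref{thm1} itself applies to any regular solution, whatever its size.
\item In case (ii), convergence to $\rho_0M_{u_0}$ is uniform on $[t_0,T_\e]$ if and only if $\e T_\e\to0$. By contrast, \eqref{est:f} gives $\sup_{t\geq0}\|f^\e-f_a\|_{L^\infty}\ls\se$. We do not claim that this last exponent is optimal.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}

After constructing local solutions, we estimate the kinetic and fluid errors under an \textit{a priori} assumption. A decay estimate then recovers that assumption. Throughout, $\eta:=\e+\delta$ is small.

\subsection{Local well-posedness}

We start from the linear equation
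\begin{equation}\label{lin:k}
\pt R+\TT_UR-\e^{-1}\LL R=H_1+H_2,\qquad\rho[H_2]=0.
\end{equation}

\begin{lemma}\label{lem:basic}
Suppose that $\dv U=0$ and $\|U\|_2+\se\|U\|_3\leq K$. If $\e$ is small in terms of $K$, then
\begin{equation}\label{basic}
\ddt|R|_{2,0}^2+\frac1{2\e}|R^\perp|_{2,1}^2\leq C_K\big(\lambda(U)|\n_xR|_{1,0}^2+\mathcal R\big),
\end{equation}
where $\mathcal R=\e\|\n U\|_2^2|R|_{2,0}^2+|H_1|_{2,0}|R|_{2,0}+\e|H_2|_{2,0}^2$.
\end{lemma}

\begin{proof}
Pair \eqref{lin:k} with $R$ in $H^2_x\HH^0$. The spectral gap gives $-\langle\LL R,R\rangle\geq\frac12|R^\perp|_{2,1}^2$. The operator $(U+w)\cdot\n_x$ is skew-symmetric on $L^2_x\HH^0$, and by \eqref{comm} its commutators contribute at most $C\lambda(U)|\n_xR|_{1,0}^2$. The terms $H_2$ and $\dv_w(a_UR)$ have zero mean in $w$, so they pair only with $R^\perp$. They contribute at most
\[
\Big(|H_2|_{2,0}+C_K\|\n U\|_2\big(|R|_{2,0}+|R^\perp|_{2,1}\big)\Big)|R^\perp|_{2,1}.
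\]
Since $\e\|\n U\|_2\leq K\se$, Young's inequality gives \eqref{basic}. For $R\in L^\infty H^2_x\HH^0\cap L^2H^2_x\HH^1$, the computation is justified by mollifying in $x$ and applying Friedrichs' lemma. This also shows that $R$ is continuous in $H^2_x\HH^0$.
\end{proof}

\begin{proposition}[Local well-posedness]\label{prop:local}
Let $\e$ be small in terms of $K$. Take data for \eqref{F} with $F\geq0$, $\dv u=\dv U=0$ and
\[
|F-\rho_\infty M|_{2,0}+\|(u,U)\|_2+\se\|U\|_3\leq K.
\]
Then \eqref{F} has a unique strong solution, with $U$ continuous in $H^3$, on an interval whose length depends only on $\e$ and $K$.
\end{proposition}

\begin{proof}
In this proof constants may depend on $\e$ and $K$. Let $u$ be divergence-free and lie in a large ball of $L^\infty_TH^2\cap L^2_TH^3$. Solve the last equation of \eqref{F}. For small $T$ we have $\|U\|_2+\se\|U\|_3\leq2K$.

The equation for $F-\rho_\infty M$ is \eqref{lin:k} with $H_1=0$ and $H_2=-\rho_\infty(w\cdot a_U)M$. After adding a viscosity $\sigma\Delta_x$, it is solvable by Lions' theorem. Testing with the negative part of $F$ gives $F\geq0$. Estimate \eqref{basic} is uniform in $\sigma$, so we may let $\sigma\to0$. Now define $\tilde u$, with the prescribed initial value, by
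\[
\pt\tilde u-\Delta\tilde u=\PP\big[\e^{-1}(b+\rho(U-u))-Q(u)\big].
\]
The right side is bounded in $L^\infty_TH^1$. Thus $u\mapsto\tilde u$ preserves the ball for small $T$.

For two inputs $u,u'$ we have $\|U-U'\|_{L^\infty_TH^1}\leq C\sqrt T\|u-u'\|_{L^2_TH^1}$ and
\[
|(\TT_U-\TT_{U'})F'|_{0,-1}\leq C\|U-U'\|_1\big(1+|F'-\rho_\infty M|_{2,1}\big).
\]
The undifferentiated energy estimate therefore gives $|F-F'|_{0,0}\leq C\sqrt T\|u-u'\|_{L^2_TH^1}$. The two sources in the heat equation differ in $H^{-1}$ by at most $C(\|(u-u',U-U')\|+|F-F'|_{0,0})$. Hence the map is a contraction in $L^\infty_TL^2\cap L^2_TH^1$ for small $T$. The same estimates give uniqueness.
\end{proof}

\subsection{Kinetic estimates}

We use the corrector
\[
F_1=-\Big[w\cdot\big(\n r+rQ(u_0)\big)+\frac r2\,w\cdot(w\cdot\n u_0)\Big]M.
\]
Since $\dv u_0=0$, it satisfies $\rho[F_1]=0$ and $\LL F_1=w\cdot(\n r+ra_{u_0})M$. Put $u_a=U_a+\e\pt U_a=u_0+u_\ell+\e\pt u_0$ and define the errors
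\[
\Psi=U-U_a,\qquad\psi=u-u_a,\qquad R=F-rM-\e F_1-F_\ell.
\]
Then $\e\pt\Psi+\Psi=\psi$, $\rho[R]=\rho-r$, and
\begin{equation}\label{init}
\|\psi(0)\|_2+\|\Psi(0)\|_3+|R(0)|_{2,0}\ls\eta.
\end{equation}
The energy functionals are
\begin{align*}
X(t)&=\|(\psi,\Psi)\|_{L^\infty_tH^2}+\|\n(\psi,\Psi)\|_{L^2_tH^2}+\se\|\pt\Psi\|_{L^2_tH^1},\\
Y(t)&=\|R\|_{L^\infty_tH^2_x\HH^0}+\e^{-1/2}\|R^\perp\|_{L^2_tH^2_x\HH^1},\\
\Theta(t)&=\int_0^t\Big(\mathbf 1_{\{s\leq1/\e\}}\lambda(\Psi)+\mathbf 1_{\{s>1/\e\}}\e^{-1}\lambda(\Psi)^2\Big)\dd s.
\end{align*}
We work on an interval $[0,T_1]\subset I$ on which the solution exists and satisfies the \textit{a priori} assumption
\begin{equation}\label{ass}
X(T_1)+\Theta(T_1)\leq1.
\end{equation}
By \eqref{filter}, \eqref{layer2} and Proposition \ref{prop:limit}, on this interval
\begin{equation}\label{Ub}
\|(u,U)\|_{L^\infty H^2}+\|\n(u,U)\|_{L^2H^2}+\se\|U\|_{L^\infty H^3}+\se\|\pt U\|_{L^2H^1}\ls1.
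\end{equation}
Moreover, \eqref{lambda}, \eqref{layer2} and \eqref{B2} give
\begin{equation}\label{Ua}
\|\wt^{3/4}\lambda(U_a)\|_{L^2(I)}+\|\lambda(U_a)\|_{L^1(I)}\ls1.
\end{equation}

\begin{lemma}\label{lem:kin}
Under \eqref{ass}, any solution $R$ of \eqref{lin:k} satisfies, for $t\leq T_1$,
\[
\|R\|_{L^\infty_tH^2_x\HH^0}+\e^{-1/2}\|R^\perp\|_{L^2_tH^2_x\HH^1}\ls|R(0)|_{2,0}+\|H_1\|_{L^1_tH^2_x\HH^0}+\se\|H_2\|_{L^2_tH^2_x\HH^0}.
\]
\end{lemma}

\begin{proof}
We add to \eqref{basic} a cross term of the kind used in hypocoercivity \cite{DMS}. The moments $\phi=\rho[R]$ and $\beta=b[R]$ solve
\begin{align*}
\pt\phi&=-U\cdot\n\phi-\dv\beta+\rho[H_1],\\
\pt\beta+\n\phi&=-\e^{-1}\beta-\phi Q(U)-\NN[R]+b[H_1+H_2].
\end{align*}
By \eqref{P1}, $\|\phi Q(U)+\NN[R]\|_1\ls\|\n U\|_1|R|_{2,0}+|R^\perp|_{2,0}$. Pair the second equation with $\e\n\phi$ and the first with $-\e\dv\beta$ in $H^1$. Young's inequality gives
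\[
\e\ddt\langle\beta,\n\phi\rangle_{H^1}+\frac\e2\|\n\phi\|_1^2\ls\e^{-1}|R^\perp|_{2,0}^2+\mathcal R.
\]
Adding a small multiple of this to \eqref{basic}, we obtain a functional $\mathcal Q$, comparable to $|R|_{2,0}^2$, with
\[
\mathcal Q'+c\big(\e^{-1}|R^\perp|_{2,1}^2+\e|\n_xR|_{1,0}^2\big)\leq C\big(\lambda(U_a)+\lambda(\Psi)\big)|\n_xR|_{1,0}^2+C\mathcal R.
\]
For $t>1/\e$ we use $C\lambda(\Psi)\leq c\e+C'\e^{-1}\lambda(\Psi)^2$ and absorb the first term. By \eqref{ass}--\eqref{Ua}, the remaining coefficients of $\mathcal Q$ have bounded integral. Gr\"onwall's inequality concludes the proof.
\end{proof}

\begin{corollary}\label{cor:F}
Under \eqref{ass}, on $[0,T_1]$,
\begin{equation}\label{Fb}
\|F-\rho_\infty M\|_{L^\infty H^2_x\HH^0}+\e^{-1/2}\|F^\perp\|_{L^2H^2_x\HH^1}+\|j\|_{L^2L^\infty}\ls1.
\end{equation}
If $T_1>1$, then also $\|S\|_{L^2(1,T_1;H^1)}\ls\e$.
\end{corollary}

\begin{proof}
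Apply Lemma \ref{lem:kin} to $F-\rho_\infty M$, for which $H_1=0$ and $|H_2|_{2,0}\ls\|\n U\|_2$. The bound on $j$ follows from $\|j\|_{L^\infty}\ls\|\n U\|_1+\|b\|_2$. Next,
\[
\pt S+\frac2\e S=-S[w\cdot\n_xF^\perp]-U\cdot\n S-\int(a_U\otimes w+w\otimes a_U)F\dd w,
\]
because the odd moments of $M$ vanish. The $H^1$ norm of the right side is $O(|F^\perp|_{2,0}+\|\n U\|_1)$, which is bounded in $L^2(0,T_1)$. Duhamel's formula gives the last claim.
\end{proof}

\begin{lemma}\label{lem:Y}
Let $J(t)=\int_0^t\|\n\Psi\|_1\|\n r\|_2\dd s$. Under \eqref{ass}, for $t\leq T_1$,
\begin{equation}\label{Y}
Y(t)\ls\eta+\se X(t)+J(t),\qquad J(t)\ls\min\{t,\e^{-1}\}^{1/2}X(t).
\end{equation}
\end{lemma}

\begin{proof}
The second bound follows from \eqref{rb}. For the first, note that
\[
\TT_U(rM)=[(U+w)\cdot\n r+r\,w\cdot a_U]M,\qquad\rho[\TT_UF_1]=-\Delta r-\dv(rQ(u_0)).
\]
The term $\e\Delta r$ from \eqref{r} therefore cancels, and $R$ solves \eqref{lin:k} with
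\begin{align*}
-H_1&=\TT_UF_\ell+\big[(U_\ell+\Psi)\cdot\n r+r\,w\cdot(a_{U_a}-a_{u_0})-\e\dv(rQ(u_0))\big]M,\\
-H_2&=r\,w\cdot(a_U-a_{U_a})M+\e(\pt F_1+\TT_UF_1)^\perp.
\end{align*}
Here $\rho[H_2]=0$ because $\dv\Psi=0$. We have $|\TT_UH|_{2,0}\ls(1+\|\n\Psi\|_2)|H|_{3,2}$ for any $H$. By \eqref{B1} and \eqref{rb},
\[
|F_1|_{3,2}\ls\|\n(r,u_0)\|_3\ls1,\qquad|\pt F_1|_{2,0}\ls\|\n r\|_4+\|\pt u_0\|_3.
\]
Together with \eqref{P1} and \eqref{layer2}, these bounds give
\begin{align*}
|H_1|_{2,0}&\ls e^{-t/(2\e)}(1+\|\n\Psi\|_2)+\|\n\Psi\|_1\|\n r\|_2+\e\|\n u_0\|_3^2,\\
|H_2|_{2,0}&\ls\|\n\Psi\|_2+\e\big(\|\n r\|_4+\|(\n u_0,\pt u_0)\|_3\big).
\end{align*}
The first expression has $L^1(0,t)$ norm $O(\e+\se X+J)$. The second has $L^2(0,t)$ norm $O(X+\se)$. Apply Lemma \ref{lem:kin} and \eqref{init}.
\end{proof}

\subsection{Macroscopic error estimates}

In the next lemma $(\psi,\Psi)$ is any divergence-free solution, on $[t_0,t]\subset[0,T_1]$, of
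\begin{equation}\label{lin:f}
\pt\psi+\PP(\rho\pt\Psi)-\Delta\psi=\PP G,\qquad\e\pt\Psi+\Psi=\psi.
\end{equation}
For fixed $\e$, this linear system is a heat equation and an ordinary differential equation with a coupling that is bounded on $H^2$, so it is well posed. Define
\begin{gather*}
E_k=\|\n(\psi,\Psi)\|_k+\se\|(\pt\Psi,\n^2\Psi)\|_k,\qquad D_k=\|(\pt\psi,\pt\Psi,\n^2\psi,\n^2\Psi)\|_k,\\
[G]_t=\se\,\|e^{s/(4\e)}G(s)\|_{L^2_tH^2}.
\end{gather*}
The last norm measures sources concentrated in the initial layer. Note that $[\KK G]_t\leq\frac43[G]_t$.

\begin{lemma}\label{lem:fluid}
Under \eqref{ass}, the following estimates hold on $[t_0,t]$.
\begin{enumerate}
\item[(i)] We have
\[
\|(\psi,\Psi)\|_{L^\infty L^2}+\|\n(\psi,\Psi)\|_{L^2L^2}\ls\|(\psi,\Psi,\se\n\Psi)(t_0)\|+\|G\|_{L^2\dot H^{-1}}.
\]
The same bound holds if the source in \eqref{lin:f} is $G-(\pt\rho)\Psi$.
\item[(ii)] For $k=0,1$, $\ \|E_k\|_{L^\infty}+\|D_k\|_{L^2}\ls E_k(t_0)+\|G\|_{L^2H^k}$.
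\item[(iii)] If $t_0=0$ and $G=G_1+G_2$, the functional $X$ of this solution satisfies
\[
X(t)\ls\|\psi(0)\|_2+\|\Psi(0)\|_3+[G_1]_t+\|G_2\|_{L^2_tW}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\pt\Psi$.

\textbf{Step 1: Proof of (i).} Test with $\psi=\Psi+\e z$ and use $\pt\rho=-\dv j$:
\[
\frac12\ddt\int(|\psi|^2+\rho|\Psi|^2)\dd x+\|\n\psi\|^2+\e\int\rho|z|^2\dd x=\int(j\cdot\n\Psi)\cdot\Psi\dd x+\langle G,\psi\rangle.
\]
The extra source adds $-\int j\cdot\n(\Psi\cdot\psi)\dd x$. Both terms containing $j$ are bounded by $C\|j\|_{L^\infty}\|(\psi,\Psi)\|\|\n(\psi,\Psi)\|$. Let $\mathcal X(t)$ and $B_0$ denote the left and right sides of (i). We integrate in time and control $\Psi$ by \eqref{filter}, which needs no lower bound on $\rho$. We get
\[
\mathcal X(t)^2\ls B_0^2+B_0\mathcal X(t)+\mathcal X(t)\Big(\int_{t_0}^t\|j\|_{L^\infty}^2\mathcal X^2\dd s\Big)^{1/2}.
\]
Young's and Gr\"onwall's inequalities and \eqref{Fb} give (i).

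\textbf{Step 2: Proof of (ii).} System \eqref{lin:f} can be written as
\begin{equation}\label{KV}
\e\pt z+\PP((1+\rho)z)-\e\Delta z-\Delta\Psi=\PP G.
\end{equation}
Pairing with $z$ in the scalar product of Lemma \ref{lem:coer} yields
\[
\frac12\ddt\big[\e(z,z)_k+(\n\Psi,\n\Psi)_k\big]+\frac34(z,z)_k\leq(G,z)_k.
\]
This bounds $\se z$ in $L^\infty H^k$ and $z$ in $L^2H^k$. The heat equation $\pt\psi-\Delta\psi=\PP(G-\rho z)$ then bounds $\n\psi$ in $L^\infty H^k$ and $(\pt\psi,\n^2\psi)$ in $L^2H^k$. The remaining terms follow from \eqref{filter}.

\textbf{Step 3: Proof of (iii).} Let $z_1$ solve
\[
\e\pt z_1+\PP((1+\rho)z_1)-\e\Delta z_1=\PP G_1,\qquad z_1(0)=z(0),
\]
and set $y(s)=\e e^{s/(4\e)}z_1(s)$. By Lemma \ref{lem:coer},
\[
\frac12\frac{\mathrm d}{\mathrm ds}(y,y)_2+\frac1{2\e}(y,y)_2+(\n y,\n y)_2\leq e^{s/(4\e)}(G_1,y)_2.
\]
Hence
\[
\|y\|_{L^\infty_tH^2}+\e^{-1/2}\|y\|_{L^2_tH^2}+\|y\|_{L^2_tH^3}\ls B_1:=\|(\psi-\Psi)(0)\|_2+[G_1]_t.
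\]
Put $\Psi_1(s)=-\int_s^tz_1$ and $\psi_1=\Psi_1+\e z_1$. For $k\leq3$,
\[
\|\Psi_1(s)\|_k\leq\int_s^t\e^{-1}e^{-(s'-s)/(4\e)}\|y(s')\|_k\dd s'.
\]
Thus the functional $X$ of $(\psi_1,\Psi_1)$ is $O(B_1)$, and so are $\|\Psi_1\|_{L^2_tH^3}$ and $\se\|\Psi_1(0)\|_3$. By \eqref{KV}, the pair $(\psi-\psi_1,\Psi-\Psi_1)$ solves \eqref{lin:f} with source $G_2+\Delta\Psi_1$, and $\pt(\Psi-\Psi_1)$ vanishes at time $0$. Applying (i) and (ii), with $k=1$, to this pair proves (iii).
\end{proof}

We now return to the errors $(\psi,\Psi)$.

\begin{proposition}\label{prop:X}
Under \eqref{ass}, $X(t)\ls\eta$ and $Y(t)\ls\eta\,\omega(t)$ for $t\leq T_1$.
\end{proposition}

\begin{proof}
Let $N_0=\rho_0Q(u_0)$. System \eqref{limit} and an integration by parts in time give
\[
\Delta u_0=\PP\big[(1+\rho_0)\pt u_0+Q(u_0)+N_0\big],\qquad N_0-\KK N_0=e^{-t/\e}N_0(0)+\e\KK\pt N_0.
\]
Combining these with \eqref{fluid} and \eqref{layer2}, we find that $(\psi,\Psi)$ solves \eqref{lin:f} with $G=G_1+G_2$, where
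\begin{align*}
G_1={}&\e^{-1}e^{-t/\e}(b(0)-b^{in})-\e^{-1}(\rho-\rho^{in})Z+\Delta u_\ell+e^{-t/\e}N_0(0)\\
&-[Q(u_0+u_\ell)-Q(u_0)]-\KK\big\{\rho[Q(U_a)-Q(u_0)]+\NN[F_\ell]\big\},\\[3pt]
G_2={}&-\e\big(\pt^2u_0-\Delta\pt u_0-\KK\pt N_0\big)-(\rho-\rho_0)\pt u_0-[Q(u)-Q(u_0+u_\ell)]\\
&-\KK\big\{(\rho-\rho_0)Q(u_0)+\rho[Q(U)-Q(U_a)]+\NN[\e F_1+R]\big\}.
\end{align*}
By \eqref{Fb} and Lemma \ref{lem:prod}, multiplication by $\rho$ is uniformly bounded on $H^2$ and on $W$.

\textbf{Step 1: The layer terms.} We have $\|b(0)-b^{in}\|_2\ls\delta$. Since $\|\pt r\|_2\ls1$, \eqref{Y} gives
\[
\|\rho(s)-\rho^{in}\|_2\ls s+\eta+(\e+s)^{1/2}X(s).
\]
The other terms of $G_1$, before $\KK$ is applied, have $H^2$ norm $O\big(e^{-s/(2\e)}(1+\|\n\Psi\|_2)\big)$. Using \eqref{layer2} for $Z$, we obtain
\begin{equation}\label{G1}
[G_1]_t\ls\eta+\se X(t).
\end{equation}

\textbf{Step 2: The remaining terms.} The function
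\[
\kappa(t)=\|\n(u,U,u_0+u_\ell,U_a)\|_1+\wt^{1/2}\|(\pt u_0,Q(u_0))\|_1+\wt\|\n(\pt u_0,Q(u_0))\|
\]
is bounded in $L^2(0,T_1)$ by \eqref{Ub} and Proposition \ref{prop:limit}. The first group in $G_2$ is $O(\e)$ in $L^2W$ by \eqref{B1} and \eqref{B3}.

Let $\zeta$ be $\pt u_0$ or $Q(u_0)$, and write $\rho-\rho_0=\rho[R]+(r-\rho_0)$. By \eqref{P2}, \eqref{P3}, \eqref{rb} and \eqref{Y},
\[
\|(\rho-\rho_0)\zeta\|_W\ls Y\|\zeta\|_1+\e t\|\n\zeta\|\ls\kappa(\eta+X).
\]
For divergence-free fields $g$ and $h$,
\[
\|Q(g)-Q(h)\|_W\ls\|g\otimes g-h\otimes h\|_2\ls\|\n(g,h)\|_1\|g-h\|_2.
\]
So the two differences of $Q$ in $G_2$ are also $O(\kappa(\eta+X))$ in $W$. Finally,
\[
\|\NN[H]\|_W\ls\|\n U\|_1\|b[H]\|_2+\|S[H]\|_2.
\]
The term $w\cdot\n r$ in $F_1$ does not contribute to $S[F_1]$. Hence $\|S[F_1]\|_2\ls\|\n u_0\|_2$, and $\NN[\e F_1+R]$ is $O(\e+\se Y(t))$ in $L^2_tW$. Altogether,
\begin{equation}\label{G2}
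\|G_2\|_{L^2_tW}\ls\eta+\|\kappa X\|_{L^2(0,t)}+\se Y(t).
\end{equation}

\textbf{Step 3: Conclusion.} Lemma \ref{lem:fluid}(iii), together with \eqref{init}, \eqref{Y}, \eqref{G1} and \eqref{G2}, gives for small $\e$
\[
X(t)^2\ls\eta^2+\int_0^t\kappa^2X^2\dd s+\e J(t)^2.
\]
Since $\se J\ls X$,
\[
\e J(t)^2=2\e\int_0^t\|\n\Psi\|_1\|\n r\|_2\,J\dd s\ls X(t)\Big(\int_0^t\e\|\n r\|_2^2X^2\dd s\Big)^{1/2}.
\]
Therefore $X(t)^2\ls\eta^2+\int_0^t(\kappa^2+\e\|\n r\|_2^2)X^2\dd s$. The coefficient has bounded integral by \eqref{rb}, so $X\ls\eta$. The bound on $Y$ follows from \eqref{Y}.
\end{proof}

\subsection{Decay estimates}

To recover the bound on $\Theta$, we need $\lambda(U)$ to be integrable up to time $1/\e$. Any exponent larger than $1/2$ in the next lemma would suffice.

\begin{lemma}\label{lem:decay}
Under \eqref{ass}, if $1\leq L\leq1/\e$ and $3L<T_1$, then
\[
\|\lambda(U)\|_{L^2(3L,T_1)}\ls L^{-5/8}.
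\]
\end{lemma}

\begin{proof}
By \eqref{fluid}, $(u,U)$ solves \eqref{lin:f} with $G=\e^{-1}e^{-t/\e}b(0)-Q(u)-\KK N$. Let $E_1,D_1$ be its functionals, and put
\[
\nu=\|\n(u,U)\|^{1/2}\|\n^2(u,U)\|^{1/2}+\|b\|_2.
\]
By \eqref{P1} and \eqref{P4},
\[
\|Q(u)\|_k+\|N\|_k\ls\nu\|\n(u,U)\|_1+\|S\|_{k+1},\qquad k=0,1.
\]
Thus \eqref{Ub} and \eqref{Fb} show that $\nu$, $E_1$ and $\|\KK N\|_1$ are bounded in $L^2(0,T_1)$.

\textbf{Step 1: Decay of the source.} Choose $s_1\in[L,2L]$ with $E_1(s_1)+\|\KK N(s_1)\|_1\ls L^{-1/2}$. For $t\geq s_1$,
\[
\KK N(t)=e^{-(t-s_1)/\e}\KK N(s_1)+\KK(N\mathbf 1_{\{s>s_1\}})(t).
\]
Since $\e\leq1/L$, Corollary \ref{cor:F} gives
\begin{equation}\label{Gtail}
\|G\|_{L^2(s_1,t;H^k)}\ls L^{-1+k/2}+\|\nu E_1\|_{L^2(s_1,t)},\qquad k=0,1.
\end{equation}
Lemma \ref{lem:fluid}(ii) and Gr\"onwall's inequality yield $\|E_1\|_{L^\infty}+\|D_1\|_{L^2}\ls L^{-1/2}$ on $(s_1,T_1)$. Consequently $\|\nu\|_{L^2(s_1,T_1)}\ls L^{-1/4}$, and \eqref{Gtail} becomes
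\[
\|G\|_{L^2(s_1,T_1;L^2)}\ls L^{-3/4},\qquad\|G\|_{L^2(s_1,T_1;H^1)}\ls L^{-1/2}.
\]

\textbf{Step 2: The forced part.} On $[s_1,T_1]$ write $(u,U)=(u^f,U^f)+(u^h,U^h)$. The first pair solves \eqref{lin:f} with source $G$ and zero data at $s_1$, and the second solves it with zero source. Lemma \ref{lem:fluid}(ii), for $k=0$ and $k=1$, and \eqref{lambda} give
\[
\|\lambda(U^f)\|_{L^2(s_1,T_1)}\ls L^{-3/8}L^{-1/4}=L^{-5/8}.
\]

\textbf{Step 3: The homogeneous part.} Its functional $D_1^h$ satisfies $\|D_1^h\|_{L^2(s_1,T_1)}\ls L^{-1/2}$. Choose $s_2\in[2L,3L]$ with $D_1^h(s_2)\ls L^{-1}$. The pair $(\pt u^h,\pt U^h)$ solves \eqref{lin:f} with source $-(\pt\rho)\pt U^h$. By Lemma \ref{lem:fluid}(i),
\[
\|\n\pt(u^h,U^h)\|_{L^2(s_2,T_1;L^2)}\ls L^{-1}.
\]
Since $\Delta u^h=\pt u^h+\PP(\rho\pt U^h)$ and $\|\n\rho\|_{L^3}\ls1$, the same bound holds for $\n^3u^h$. By \eqref{filter} it also holds for $\n^3U^h$. Hence \eqref{lambda} gives $\|\lambda(U^h)\|_{L^2(s_2,T_1)}\ls L^{-3/4}$, which completes the proof.
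\end{proof}

\subsection{Proof of main theorem}

Assume \eqref{ass} and $\eta\leq1/3$, and extend $\lambda(\Psi)$ by zero beyond $T_1$. By Lemma \ref{lem:decay} and \eqref{Ua},
\[
\|\lambda(\Psi)\|_{L^2(L,\infty)}\ls L^{-5/8}\qquad\text{for }3\leq L\leq1/\e.
\]
We use Proposition \ref{prop:X} on $[0,1/\eta]$, and this bound on dyadic intervals from $1/\eta$ to $1/\e$ and on $[1/\e,\infty)$. We obtain
\[
\Theta(T_1)\ls\eta^{-1/2}X(T_1)+\sum_{i\geq0}(2^i/\eta)^{-1/8}+\e^{-1}\e^{5/4}\ls\eta^{1/8}.
\]
Thus \eqref{ass} implies $X(T_1)+\Theta(T_1)\leq\frac12$ if $\eta\leq\eta_0$, with $\eta_0$ independent of $T_1$. The function $X+\Theta$ is continuous and initially $O(\eta)$, so \eqref{ass} holds as long as the solution exists in $I$. By \eqref{Ub}, \eqref{Fb} and Proposition \ref{prop:local}, the solution extends to all of $I$. Since $u-u_0-u_\ell=\psi+\e\pt u_0$, Proposition \ref{prop:X} gives \eqref{est:u}.

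We turn to $h=f-f_a$. The change of variables leading to \eqref{F}, applied with $(u_a,U_a)$, shows that
\begin{equation}\label{h}
\pt h+v\cdot\n_xh=\e^{-1}\dv_v\big[\n_vh+(v-u)h+g_1\big]+g_2,
\end{equation}
where
\[
g_1=-\psi f_a,\qquad g_2=-\big[(\pt r)M+\TT_{U_a}(rM+F_\ell)\big]\big|_{w=v-U_a}.
\]
The last bracket is bounded in $H^2_x\HH^2$. Hence $g_1$ and $\e g_2$ are $O(\eta)$ in $L^2_{x,v}\cap L^\infty_{x,v}$. Also $h(0)=f^{\e,in}-f^{in}$, and the mean value theorem gives
\[
\|h\|_{L^\infty_xL^1_v}\ls|R+\e F_1|_{2,0}+\|\Psi\|_{L^\infty}\|\n_w(rM+F_\ell)\|_{L^\infty_xL^1_w}\ls\eta\,\omega(t).
\]
Lemma \ref{lem:point} now yields \eqref{est:f}.

Finally, \eqref{layer2} gives $\|f_a-rM_{u_0}\|_{L^\infty}+\|u_\ell\|_{L^\infty}\ls e^{-t/(2\e)}$, and both terms vanish if $f^{in}=\rho^{in}M_{u^{in}}$. By \eqref{rb}, $\|r-\rho_0\|_{L^\infty}\ls\min\{\e t,1\}$. Since $\e\omega\leq\e\omega^2=\min\{\e(1+t),1\}$, estimate \eqref{est:D} follows.\qed

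\section{Proof of Theorem \ref{thm2}}\label{sec:sharp}

\textbf{Proof of (i).} Suppose that $\sup_{I'}\DD=o(\e)$ along a sequence, and let $f_0=\rho_0M_{u_0}$. Then, in the sense of distributions,
\[
\n_vf+(v-u)f=(\n_v+v-u)(f-f_0)-(u-u_0)f_0=o(\e).
\]
Passing to the limit in \eqref{f} gives $(\pt+v\cdot\n_x)f_0=0$ on $I'$. With $w=v-u_0$, this says that
\[
w\cdot\big[\n\rho_0+\rho_0(\pt u_0+Q(u_0))\big]+\rho_0\,w\cdot(w\cdot\n u_0)=0\qquad\text{for all }w.
\]
The linear part gives $|\n\rho_0|\ls\rho_0$. Since $\rho_0(t)\not\equiv0$, it follows that $\rho_0>0$ everywhere. The quadratic part then shows that the symmetric gradient of $u_0$ vanishes. As $u_0\in H^1$, we get $u_0=0$ on $I'$, and so $\n\rho_0=0$. This is the excluded case.

\medskip
\noindent\textbf{Proof of (ii).} The upper bound follows from \eqref{est:D}. For the lower bound, we first show that
\begin{equation}\label{gap}
\|(r-\rho_0)(t)\|_{L^\infty}\gtrsim\min\{\e t,1\}.
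\end{equation}
Let $\theta=\frac12\|\rho^{in}-\rho_\infty\|_{L^\infty}>0$, and set
\[
\Phi(s)=(|s-\rho_\infty|-\theta)_+^3,\qquad\mathcal I(g)=\int\Phi''(g)|\n g|^2\dd x\geq0.
\]
We have $\mathcal I(\rho^{in})>0$, because $\rho^{in}$ is $C^1$ and tends to $\rho_\infty$ at infinity. The flow of $u_0$ preserves volume and is bi-Lipschitz uniformly in time, since $\lambda(u_0)\in L^1(I)$. Hence $\mathcal I(\rho_0(t))\geq2c_1>0$ for all $t$. By \eqref{rb}, $|\mathcal I(r)-\mathcal I(\rho_0)|\ls\e t$. So there is $c_2>0$ with $\mathcal I(r(t))\geq c_1$ whenever $\e t\leq c_2$. As $\int\Phi(\rho_0)\dd x$ is conserved,
\[
\int\big(\Phi(\rho_0)-\Phi(r)\big)(t)\dd x=\e\int_0^t\mathcal I(r)\dd s\geq c_1\min\{\e t,c_2\}.
\]
By Chebyshev's inequality, the integrand on the left vanishes outside a set of uniformly bounded measure. The left side is therefore at most $C\|r-\rho_0\|_{L^\infty}$, and \eqref{gap} follows.

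For $t\geq1$, the quantity $\min\{\e t,1\}$ is comparable to $\e\omega(t)^2$, and $e^{-t/(2\e)}\ls\e$. Thus \eqref{est:f} and \eqref{gap} give
\[
\DD(t)\geq M(0)\|r-\rho_0\|_{L^\infty}-C\e\omega(t)\geq c\,\e\omega(t)^2-C\e\omega(t).
\]
It remains to choose $t_0$ and $\e_0$ so that $\omega(t)\geq2C/c$ for $t\geq t_0$ and $\e\leq\e_0$.\qed

\appendix
\section{Preliminary lemmas}

\begin{lemma}\label{lem:prod}
For $g,h\in L^2(\R^3)$,
\begin{gather}
\|gh\|_k\ls\|\n g\|_{\max\{1,k-1\}}\|h\|_k\qquad(0\leq k\leq4),\label{P1}\\
\|gh\|_W\ls\|g\|_2\|h\|_1,\qquad\|\n g\|_W\ls\|g\|_2,\label{P2}\\
\|gh\|_W\ls\|g\|_{H^2\cap\dot H^{-1}}\|\n h\|,\label{P3}\\
\|\n^kQ(g)\|\ls\|\n g\|^{1/2}\|\n^2g\|^{1/2}\|\n^{k+1}g\|\qquad(0\leq k\leq2).\label{P4}
\end{gather}
If $|\alpha|\leq k$ and $2\leq k\leq4$, then
\begin{equation}\label{comm}
\|[\partial^\alpha,g\cdot\n]h\|\ls\Big(\lambda(g)+\sum_{3\leq i\leq k}\|\n^ig\|\Big)\|\n h\|_{k-1}.
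\end{equation}
In \eqref{P1} and \eqref{comm}, $h$ may take values in a Hilbert space.
\end{lemma}

\begin{proof}
Apart from the $\dot H^{-1}$ bound in \eqref{P3}, all the estimates follow from the Leibniz rule, H\"older's inequality, the embeddings $\dot H^1\subset L^6$ and $L^{6/5}\subset\dot H^{-1}$, and
\[
\|g\|_{L^\infty}+\|\n g\|_{L^3}\ls\|\n g\|^{1/2}\|\n^2g\|^{1/2}.
\]
For that bound, write $g=\dv q$ with $q=\n\Delta^{-1}g$, so that $\|q\|_{L^3}\ls\|g\|_{L^2\cap\dot H^{-1}}$. For a test function $\varphi$,
\[
\Big|\int gh\varphi\dd x\Big|=\Big|\int q\cdot\n(h\varphi)\dd x\Big|\ls\|q\|_{L^3}\|\n h\|\|\n\varphi\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coer}
Let $0\leq k\leq4$, $\rho\geq0$ and $\|\rho-\rho_\infty\|_{\max\{2,k\}}\leq K$. There is $\Lambda=\Lambda(K)\geq1$ such that the scalar product $(g,h)_k=\Lambda\langle g,h\rangle_{L^2}+\langle\n^kg,\n^kh\rangle_{L^2}$ on $H^k$ satisfies
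\[
((1+\rho)g,g)_k\geq\tfrac34(g,g)_k.
\]
The projector $\PP$ is orthogonal for this scalar product.
\end{lemma}

\begin{proof}
The case $k=0$ and the last claim are clear. For $k\geq1$, Sobolev embedding gives $\|[\n^k,\rho]g\|\leq CK\|g\|_{H^{k-1/4}}$. For example, when $k=2$ the commutator is bounded by $C(\|\n\rho\|_{L^6}\|\n g\|_{L^3}+\|\n^2\rho\|\|g\|_{L^\infty})$. By interpolation, $CK\|g\|_{H^{k-1/4}}\|\n^kg\|\leq\frac14(g,g)_k$ for large $\Lambda$.
\end{proof}

The next lemma uses the explicit Fokker--Planck kernel, in the spirit of Bouchut \cite{Bou}.

\begin{lemma}\label{lem:point}
Let $h\in C([0,t];L^2_{x,v})$ solve \eqref{h}, with $|u|\leq K$, $h(0)\in L^\infty$ and $g_1,g_2\in L^\infty_t(L^2\cap L^\infty)$. Then, with suprema taken over $[0,t]$ and $C_K$ independent of $\e$ and $t$,
\[
\|h\|_{L^\infty}\leq C_K\big(\|h(0)\|_{L^\infty}+\|h\|_{L^\infty_{t,x}L^1_v}+\|g_1\|_{L^\infty}+\e\|g_2\|_{L^\infty}\big).
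\]
\end{lemma}

\begin{proof}
The rescaling $(t,x)=\e(\tau,y)$ preserves the norms in the estimate, so we may take $\e=1$. Let $P_\tau$ be the semigroup generated by $\LL-v\cdot\n_y$. Its kernel is
\[
p_\tau=\Gamma_\tau\big(y-y'-(1-e^{-\tau})v',\,v-e^{-\tau}v'\big),
\]
where $\Gamma_\tau$ is the centered Gaussian whose covariance in each coordinate direction is
\[
\begin{pmatrix}2\tau-3+4e^{-\tau}-e^{-2\tau}&(1-e^{-\tau})^2\\(1-e^{-\tau})^2&1-e^{-2\tau}\end{pmatrix}.
\]
For $0<\tau\leq1$ this matrix is comparable to $\operatorname{diag}(\tau^3,\tau)$. Hence
\[
p_\tau+\sqrt\tau\,|\n_{v'}p_\tau|\ls\tau^{-6}\exp\Big(-c\frac{|y-y'-(e^\tau-1)v|^2}{\tau^3}-c\frac{|v-e^{-\tau}v'|^2}{\tau}\Big).
\]
By Schur's test, $P_\tau$ and $\sqrt\tau P_\tau\dv_v$ are uniformly bounded on $L^2$ and on $L^\infty$. Taking the supremum in $v'$ and then integrating in $y'$ gives $\|P_\tau g\|_{L^\infty}\ls\tau^{-3/2}\|g\|_{L^\infty_yL^1_v}$.

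The function $h$ satisfies Duhamel's formula with source $\dv_v(g_1-uh)+g_2$. By Picard iteration, this integral equation has a unique solution in $L^\infty_tL^2$ and a solution in $L^\infty_t(L^2\cap L^\infty)$. Thus $h$ is bounded. For $0<\sigma\leq1$, Duhamel's formula on $[\max\{0,\tau-\sigma\},\tau]$ gives
\[
\|h\|_{L^\infty}\ls\|h(0)\|_{L^\infty}+\sigma^{-3/2}\|h\|_{L^\infty_{\tau,y}L^1_v}+\sqrt\sigma\big(K\|h\|_{L^\infty}+\|(g_1,g_2)\|_{L^\infty}\big).
\]
Choose $\sigma$ small in terms of $K$.
\end{proof}

\section{Regularity and decay of the limiting system}

The following time-weighted estimates are of the type used in \cite{AGZ,PZZ}. We include a proof because we assume neither smallness nor additional integrability.

\begin{proposition}\label{prop:limit}
A regular solution of \eqref{limit}, \eqref{limitdata} satisfies, on $I$,
\begin{gather}
(\rho_0-\rho_\infty,u_0)\in L^\infty H^4,\qquad\pt u_0\in L^\infty H^2,\qquad(\n u_0,\pt u_0)\in L^2H^3,\label{B1}\\
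\wt^{1/2}\|(\pt u_0,Q(u_0),\n^2u_0)\|+\wt\|\n(\pt u_0,Q(u_0),\n^2u_0)\|_1\in L^2(I),\label{B2}\\
\pt^2u_0,\ \pt(\rho_0Q(u_0))\in L^2W.\label{B3}
\end{gather}
\end{proposition}

\begin{proof}
Write $u=u_0$, $m=1+\rho_0$, $\zeta=\pt u$ and $Q=Q(u)$. Then $1\leq m\ls1$ and
\begin{equation}\label{stokes}
\Delta u=\PP(m(\zeta+Q)).
\end{equation}
For compact $I$ only Step 5 is needed. In Steps 1--4 we take $I=[0,\infty)$.

\textbf{Step 1.} The energy identity gives $u\in L^\infty L^2$ and $y:=\|\n u\|^2\in L^1(I)$. Testing with $\zeta$ and using \eqref{stokes} and \eqref{P4}, we get
\[
y'+c\|(\zeta,\n^2u)\|^2\leq Cy^3,\qquad\|\n^2u\|\ls\|\zeta\|+y^{3/2}.
\]
Choose $t_0$ with $y(t_0)\leq1$ and $4C\int_{t_0}^\infty y<1$. By continuity, $y<2$ on $[t_0,\infty)$. Thus $y^2\in L^1$, and Gr\"onwall's inequality with weight $\wt$ gives $y\ls\wt^{-1}$ and $\wt^{1/2}\|(\zeta,\n^2u)\|\in L^2$.

\textbf{Step 2.} Differentiate the momentum equation in time and test with $\zeta$:
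\[
\frac12\ddt\int m|\zeta|^2\dd x+\|\n\zeta\|^2=-\int m\,u\cdot\n\big(|\zeta|^2+Q\cdot\zeta\big)\dd x-\int m(\zeta\cdot\n u)\cdot\zeta\dd x.
\]
By H\"older's and Sobolev's inequalities, the right side is at most
\[
\tfrac12\|\n\zeta\|^2+C\|\n u\|\|\n^2u\|\|\zeta\|^2+Cy^2\|\n^2u\|^2.
\]
With weight $\wt^2$, Step 1 and Gr\"onwall's inequality give $\|(\zeta,\n^2u)\|\ls\wt^{-1}$ and $\wt\|\n\zeta\|\in L^2$. By \eqref{P4}, $\|Q\|\ls\wt^{-5/4}$ and $\|\n Q\|\ls\wt^{-7/4}$.

\textbf{Step 3.} Equation \eqref{stokes} now gives $\wt\|\n^2u\|_{L^6}\in L^2$. By \eqref{lambda}, $\wt^{3/4}\lambda(u)\in L^2$, so $\lambda(u)\in L^1$. Then \eqref{comm} yields $\rho_0-\rho_\infty\in L^\infty H^2$. It follows that $\|\n(mg)\|_k\ls\|\n g\|_k$ for $k=0,1$. Hence \eqref{stokes} and \eqref{P4} give $\wt\|(\n^3u,\n^2Q)\|\in L^2$.

\textbf{Step 4.} We have $\PP(m\pt\zeta)-\Delta\zeta=\PP g$, where
\[
g=(u\cdot\n\rho_0)(\zeta+Q)-m(\zeta\cdot\n u+u\cdot\n\zeta),\qquad\|g\|\ls\|\n(\zeta,Q)\|.
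\]
Pair with $\pt\zeta$ in the scalar product of Lemma \ref{lem:coer}, and use the equation to bound $\Delta\zeta$:
\[
\ddt(\n\zeta,\n\zeta)_k+c\|(\pt\zeta,\n^2\zeta)\|_k^2\ls\|g\|_k^2,\qquad k=0,1.
\]
The case $k=0$, with weight $\wt^2$, gives $\zeta\in L^\infty H^1$ and $\wt\|\n^2\zeta\|\in L^2$. By \eqref{stokes}, $u\in L^\infty H^3$ and $\wt\|\n^4u\|\in L^2$. This proves \eqref{B2}, and \eqref{comm} gives $\rho_0-\rho_\infty\in L^\infty H^4$. Now $\|g\|_1\ls\|(\zeta,Q)\|_2\in L^2$. The case $k=1$ gives $\zeta\in L^\infty H^2\cap L^2H^3$ and $\pt\zeta\in L^2H^1$. With \eqref{stokes}, this proves \eqref{B1}.

\textbf{Step 5.} We have $\pt\rho_0\in L^\infty H^2$ and $\pt Q=\dv\pt(u\otimes u)\in L^2W$. By \eqref{P2}, $\pt(\rho_0Q)\in L^2W$. Finally,
\[
(1+\rho_\infty)\pt\zeta=\Delta\zeta-\PP\big[(\rho_0-\rho_\infty)\pt\zeta+(\pt\rho_0)\zeta+\pt(mQ)\big],
\]
and the right side lies in $L^2W$ by \eqref{P2}.
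\end{proof}

\begin{corollary}
The solution of \eqref{r} satisfies, uniformly in $0<\e\leq1$ and $t\in I$,
\begin{equation}\label{rb}
\|r-\rho_\infty\|_{L^\infty(I;H^4)}+\se\|\n r\|_{L^2(I;H^4)}\ls1,\qquad\|(r-\rho_0)(t)\|_{H^2\cap\dot H^{-1}}\ls\e t.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{B2}, $\lambda(u_0)+\|\n^3u_0\|_1\in L^1(I)$. The first bound is then the $H^4$ energy estimate, using \eqref{comm}. For the same reason, the solution operator of $\pt+u_0\cdot\n$ between any two times is uniformly bounded on $H^2$ and on $\dot H^1$. As $\dv u_0=0$, duality shows that it is also uniformly bounded on $\dot H^{-1}$. The difference $r-\rho_0$ solves this transport equation with zero data and source $\e\Delta r$, which is $O(\e)$ in $H^2\cap\dot H^{-1}$. This gives the second bound.
\end{proof}

\end{document}
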